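\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\al}{\widetilde{\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}

\title[Stability of cubics with isolated singularities]{The stability of cubic hypersurfaces with isolated singularities}
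\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Laza, a cubic fourfold with isolated singularities is GIT stable if and only if its singularities are simple, that is, if and only if its minimal exponent is greater than $2$. Park extended the ``if'' direction to every dimension. We treat the other direction. Our main result is that a semistable cubic in $\bP^n$ with isolated singularities has minimal exponent at least $(2n+1)/6$, and that this bound is optimal for every $n\ge5$. We also show that fourfolds are the last cubics whose stability is determined by the analytic types of their singularities, and we give a stability criterion which is independent of the dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{sectintro}
For cubic hypersurfaces of dimension at most four with isolated singularities, GIT stability can be read off from the singularities. The stable cubic curves are the smooth ones, and the stable cubic surfaces are those with at worst nodes. For threefolds one allows the singularities $A_1,\dots,A_4$ (Allcock \cite{allcock}, Yokoyama \cite{yokoyama}), and for fourfolds all the simple singularities (Laza \cite[Thm. 1.1]{laza}). In terms of Saito's minimal exponent $\al$, these four results take a common form. If $2\le n\le 5$ and $Y\subset\bP^n$ is a cubic with isolated singularities, then
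\begin{equation}\label{eqlow}
Y\textrm{ is stable}\iff \al(Y)>\frac{n+1}{3}.
\end{equation}
Here we ask what becomes of (\ref{eqlow}) for arbitrary $n$.

\smallskip

One implication is known. Park \cite{park} proved that $\al(Y)>\frac{n+1}3$ implies stability for all $n$, and that $\al(Y)\ge\frac{n+1}3$ implies semistability. In the opposite direction, he showed that a semistable cubic with $n\ge3$ satisfies $\al(Y)\ge\max\{\frac43,\frac{n+1}9\}$, and that $\al(Y)\ge \frac53$ if $n\ge6$. These bounds allow arbitrary singularities. For isolated singularities and $n\ge5$ they give no restriction, since every such cubic, stable or not, has $\al(Y)\ge\frac n3$ by semicontinuity. The problem is therefore to locate the point of the interval $[\frac n3,\frac{n+1}3]$ below which the singularities force instability. Our first result says that it is the midpoint.

\begin{theorem}\label{mainthm1}
Let $Y\subset\bP^n$, $n\ge2$, be a cubic hypersurface with isolated singularities. If
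$$\al(Y)<\frac{2n+1}{6},$$
then $Y$ has a singular point at which the Hessian has rank at most $1$, and $Y$ is unstable. For every $n\ge5$, there is a semistable cubic in $\bP^n$ with isolated singularities and with minimal exponent equal to $\frac{2n+1}6$.
\end{theorem}

The closest earlier statement known to us is for plane curves. Cheltsov \cite[Thm. 1.15]{cheltsov} proved that a reduced plane curve of degree $d$ with log canonical threshold less than $\frac5{2d}$ is unstable.

\smallskip

Theorem \ref{mainthm1} alone does not decide whether (\ref{eqlow}) holds for $n>5$. For cubic fivefolds, Shibata \cite{shibata} found that the isolated singularities occurring at the general points of the GIT boundary have minimal exponent $\frac73$, as (\ref{eqlow}) would predict. Our second result shows that (\ref{eqlow}) nevertheless fails, and that no other local invariant can replace $\al$.

\begin{theorem}\label{mainthm2}
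The stability of a cubic in $\bP^n$, $n\ge 2$, with isolated singularities is determined by the analytic types of its singular points if and only if $n\le5$. More precisely:
\begin{itemize}
\item[i)] For every $n\ge6$, there are a stable cubic and a strictly semistable cubic in $\bP^n$, each with exactly one singular point, whose singularities are analytically isomorphic. Their minimal exponent is $\frac{n+1}3$.
\item[ii)] For every $n\ge7$, there is a stable cubic in $\bP^n$ with exactly one singular point and with minimal exponent $\frac{4n+3}{12}<\frac{n+1}3$.
\end{itemize}
\end{theorem}

On the other hand, the stability of most cubics is decided by a much coarser invariant, in a way that does not depend on $n$.

\begin{theorem}\label{mainthm3}
Let $Y\subset\bP^n$ be a cubic with isolated singularities. If the Hessian has rank at least $5$ (resp. $4$) at every singular point, then $Y$ is stable (resp. semistable). Both bounds are optimal for every $n\ge6$.
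\end{theorem}

The previous criterion of this kind, due to He \cite[Thm. 2.7]{he}, requires rank greater than (resp. at least) $\frac{2(n+1)}3$.

\smallskip

The paper is organized as follows. In section \ref{sectgit} we apply the numerical criterion. Section \ref{sectexponent} is local. It supplies a class of perturbations of an isolated singularity that do not increase the minimal exponent. Section \ref{sectisolated} contains the main argument: if a cubic violated Theorem \ref{mainthm1}, there would be so many of these perturbations that one of them would visibly have a larger minimal exponent. The examples are given in section \ref{sectexamples}. The proofs are completed in section \ref{sectconclusion}, and section \ref{sectcomments} contains some complements.

\subsection{Notations and Conventions} We work over $\bC$ and use the terminology of \cite{GIT}, with {\it stable} meaning properly stable. If $p=(1:0:\dots:0)$ is a singular point of a cubic $Y$, the equation of $Y$ is
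\begin{equation}\label{eqcubic}
F=x_0\,q(x_1,\dots,x_n)+c(x_1,\dots,x_n).
\end{equation}
The {\it rank} of $p$ is the rank of the quadratic form $q$, and the {\it null space} $N\subset\bC^n$ is the kernel of $q$.

We write $\calO$ for the ring of germs of functions at $0\in\bC^n$, $\fm$ for its maximal ideal, and $J(f)$ for the Jacobian ideal of $f$. All germs and families of germs are taken to be algebraic in \'etale coordinates. The {\it minimal exponent} $\al(f)$ of $f\in\fm$ is the negative of the largest root of the reduced local Bernstein--Sato polynomial. It is $\infty$ if $f\notin\fm^2$, and we put $\al(0)=0$. Finally, $\al(Y)$ is the minimum of the minimal exponents of the local equations of $Y$.

\section{Preliminary study of stability}\label{sectgit}
We use the numerical criterion \cite[Thm. 2.1]{GIT} in the following form. A cubic $F$ is not stable if and only if there are coordinates and weights $a_0,\dots,a_n$, not all zero and with $\sum a_i\le0$, for which every monomial of $F$ has non-negative weight. It is unstable if and only if this is possible with $\sum a_i<0$.

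\begin{lemma}\label{lowrank}
A cubic with a singular point of rank at most $2$ (resp. $1$) is not stable (resp. is unstable).
\end{lemma}
\begin{proof}
Write $q=x_1^2+\dots+x_r^2$ in (\ref{eqcubic}). Give $x_0$ the weight $-1$, give $x_1,\dots,x_r$ the weight $\frac12$, and give the other variables the weight $0$.
\end{proof}

For the converse, we start from the inequalities on the weights imposed by the dimension of the singular locus (compare \cite{mordant} and \cite[\S4]{he}), and use them to bound the sum of the positive weights.

\begin{proposition}\label{proprank}
Let $Y$ be a cubic with isolated singularities which is not stable. Then $Y$ has a singular point of rank at most $4$, and one of rank at most $3$ if $Y$ is unstable.

If $Y$ has no singular point of rank at most $3$, then for some singular point of rank $4$ there is a subspace $Z\subset N$ of dimension $k\in\{2,3,4\}$ such that:
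\begin{itemize}
\item[i)] $c|_N$ is invariant under translation by $Z$;
\item[ii)] the restrictions to $Z$ of the partial derivatives of $c$ span a space of dimension at most $k$;
\item[iii)] if $k=2$, then for each $z\in Z$ the differential $dc(z)\in(\bC^n/N)^*$ is isotropic for the form dual to $q$.
\end{itemize}
\end{proposition}

These conditions do not depend on the coordinates, since a change of $x_0$ alters $c$ by a multiple of $q$, and $q$ vanishes to order two along $N$.

\begin{proof}
Let $a_0\le\dots\le a_n$ be weights as in the numerical criterion, and let $e_0,\dots,e_n$ be the coordinate vectors. Denote the negative weights by $a_i=-\rho_i$, $0\le i\le k$, and the positive weights by $\sigma_1\ge\dots\ge\sigma_l$. For $i\le k$, let $\Lambda_i\cong\bP^i$ be the span of $e_0,\dots,e_i$. The derivative $\partial_jF$ vanishes on $\Lambda_i$ unless $a_j\ge2\rho_i$. As $\Sing(Y)$ is finite, there are at least $i$ indices $j$ with $a_j\ge 2\rho_i$. If $\Lambda_i$ misses $\Sing(Y)$, there are at least $i+1$.

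If $\Lambda_k$ missed $\Sing(Y)$, we would get $\sum\sigma_j\ge2\sum\rho_i$, contrary to $\sum a_i\le0$. Let $i_0$ be the first index for which $\Lambda_{i_0}$ contains a singular point $p$, and put $\rho=\rho_{i_0}$. Then $\sigma_{i+1}\ge2\rho_i$ for $i<i_0$, and $\sigma_i\ge2\rho_i$ for $i_0<i\le k$. Hence
$$\sum_{j=1}^l\sigma_j\le\sum_{i=0}^k\rho_i\le\rho+\frac12\sum_{j=1}^k\sigma_j,\qquad k\le l.$$
So $\sum\sigma_j\le2\rho$, with strict inequality if $\sum a_i<0$.

The $(j,j')$ entry of the Hessian of $F$ at $p$ vanishes unless $a_j+a_{j'}\ge\rho$. If $p$ has rank $r$, the Hessian has a non-zero principal minor, indexed by a set $S$ with $r$ elements. Any non-zero term of this minor gives
$$\frac{r\rho}2\le\sum_{j\in S}a_j\le\sum_{j=1}^l\sigma_j\le2\rho.$$
This proves the first assertion.

Suppose that $r=4$, so that equality holds throughout. Then $l=k$, the set $S$ contains all the indices of positive weight and none of negative weight, and every non-zero term of the minor pairs weights with sum $\rho$. Thus $2\le k\le4$, and all weights are at most $\rho$. In particular $\sigma_1<2\rho_0$, so $i_0=0$ and $F$ has the form (\ref{eqcubic}).

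Let $Z=\langle e_1,\dots,e_k\rangle$, and let $T\subset\bC^n$ be spanned by the $e_j$ with $j\ge1$ and $a_j\le0$. Since all weights are at most $\rho$, we have $Z\subset N$. We also have $N\subset T$. Indeed, suppose that the highest component of a vector has weight $\sigma>0$. This component pairs non-trivially under $q$ with some vector of weight $\rho-\sigma$, while the lower components are orthogonal to that vector. So the given vector is not in $N$.

Now $c|_T$ does not involve the variables of negative weight, which gives i). For $z\in Z$, the differential $dc(z)$ vanishes on $T$, which has codimension $k$. This gives ii). It also gives iii), because for $k=2$ the space $T/N$ is a maximal isotropic subspace of $\bC^n/N$.
\end{proof}

\section{Perturbations and the minimal exponent}\label{sectexponent}
\subsection{Background}\label{sectfacts}
We use the following known properties of $\al$.
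\begin{itemize}
\item[(M1)] It does not increase under restriction to a smooth subvariety, and it is lower semicontinuous in families for the Zariski topology \cite[Thm. E]{mpv}.
\item[(M2)] We have $\al(f(x)+g(y))=\al(f)+\al(g)$ \cite[Thm. 0.8]{saito}. By (M1), it follows that $\al(f+g)\le\al(f)+\al(g)$ for functions of the same variables. For a quasihomogeneous isolated singularity of degree $1$, $\al$ is the sum of the weights. Also $\al(x^2y^2)=\frac12$ and $\al(xy^m)=\frac1m$.
\item[(M3)] It is constant in families of isolated singularities with constant Milnor number \cite{varchenko}.
\end{itemize}

Let $f\in\fm^2$ have an isolated critical point. The completed Brieskorn lattice
$$H(f)=\Omega^n[[\theta]]/(\theta d-df\wedge)\Omega^{n-1}[[\theta]]$$
is a free $\bC[[\theta]]$-module, with $H(f)/\theta H(f)\cong\calO/J(f)$. The operator $\nabla=\theta\partial_\theta+f/\theta$ acts on $H(f)[\theta^{-1}]$ with a regular singularity (see \cite{ss} and \cite[\S1.2]{jksy}, where $\theta=\partial_t^{-1}$ and $\nabla=\partial_tt$).

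Let $\omega$ be an element of a finite dimensional $\bC((\theta))$-space with a connection $\nabla$, and let $\nabla^k+\sum c_i(\theta)\nabla^i$ be the monic operator of least order annihilating $\omega$. We call $\omega$ {\it regular} if all $c_i$ lie in $\bC[[\theta]]$. In that case $\ord(\omega)$ denotes the least real part of a root of $s^k+\sum c_i(0)s^i$, with $\ord(0)=\infty$. On $H(f)[\theta^{-1}]$, this is the order for the $V$-filtration. The volume form $\vol$ has order $\al(f)$, and every element of $H(f)$ has order at least $\al(f)$.

Now let $f$ be any reduced function, with divisor $D$. Write a positive rational number as $\beta=k+a$, with $k\in\bZ$ and $0<a\le1$. We put $\calI^\beta(f)=I_k(aD)+(f)$, where $I_k(aD)$ is the Hodge ideal of Musta\c{t}\u{a} and Popa.
\begin{itemize}
\item[(M4)] The ideal sheaf $\calI^\beta(f)$ depends only on $D$ and commutes with smooth pull-back. If $f$ remains reduced on a smooth hypersurface $X$, then $\calI^\beta(f|_X)\subset\calI^\beta(f)\cdot\calO_X$ (see \cite{mpb}, especially Thm. 13.1).
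\item[(M5)] If $n\ge2$, $f$ has an isolated critical point, and $\beta\le\al(f)+1$, then
$$\calI^\beta(f)=\{h\in\calO:\ord(h\,\vol)\ge\beta\}\supset J(f).$$
\end{itemize}
To see (M5), recall that $\calI^\beta(f)=\widetilde V^\beta\calO+(f)$, where $\widetilde V$ is the microlocal $V$-filtration \cite[Thm. A$'$]{mpv}, and that $\widetilde V^\beta\calO$ agrees modulo $J(f)$ with the set defined by $\ord$ \cite[Prop. 1.4]{jksy}. For $\beta\le\al(f)+1$, both this set and $\widetilde V^\beta\calO$ contain $J(f)+(f)$.

For rational $0<\gamma\le1$, we abbreviate
$$I_\gamma(f)=\calI^{\al(f)+\gamma}(f)\subset\fm.$$
The goal of this section is the following.

\begin{proposition}\label{propperturb}
Let $f\in\fm^2$ have an isolated critical point, with $n\ge2$. Then $\al(f+\psi)\le\al(f)$ for every $\psi\in I_{1/2}(f)^2+I_{1/6}(f)^6$.
\end{proposition}

The proof rests on the concavity in $t$ of the order of the form $x^{t}\,\vol$. Ramified covers were used in a related way by Dirks and Musta\c{t}\u{a} \cite{dm}. The affine dependence of the exponents on $t$ is familiar from Sabbah's work \cite{sabbah} on Bernstein polynomials in several variables.

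\subsection{Twisted Brieskorn lattices}\label{secttwisted}
Fix $\ell\le n-2$ and $f\in\fm^2$. For $S\subset\{1,\dots,\ell\}$, let $f_S$ be the restriction of $f$ to $\{x_j=0,\ j\in S\}$. In this subsection we assume that every $f_S$ has an isolated critical point. Then
\begin{equation}\label{eqregular}
x_1\partial_1f,\dots,x_\ell\partial_\ell f,\ \partial_{\ell+1}f,\dots,\partial_nf
\end{equation}
is a regular sequence. Let $t=(t_1,\dots,t_\ell)$, and consider the complex
$$\Omega^\bullet(\log x_1\cdots x_\ell)[t][[\theta]],\qquad D_t=\theta d+\theta\sum_i t_i\frac{dx_i}{x_i}\wedge{}-df\wedge{}.$$
Modulo $\theta$, it is the Koszul complex of (\ref{eqregular}). Its top cohomology $\calH$ is therefore a free $\bC[t][[\theta]]$-module of finite rank, whose formation commutes with specializing $t$. The operator $\nabla=\theta\partial_\theta+f/\theta$ acts on $\calG=\calH[\theta^{-1}]$. Let $\omega\in\calH$ be the class of $\vol/(x_1\cdots x_\ell)$. We denote the specializations at $t\in\bC^\ell$ by $\calH_t$, $\calG_t$ and $\omega_t$. We write $\epsilon_i$ for the standard basis of $\bZ^\ell$, and $\one=\sum\epsilon_i$.

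Multiplication by $x_i$ is an injective chain map from $D_{t+\epsilon_i}$ to $D_t$. If $\iota$ is contraction with $x_i\partial_i$, then $\iota D_t+D_t\iota=\theta t_i$ on its cokernel. Thus
\begin{equation}\label{eqshift}
x_i\colon\calG_{t+\epsilon_i}\xrightarrow{\ \sim\ }\calG_t\qquad\textrm{if }t_i\ne0,
\end{equation}
compatibly with $\nabla$. The same holds over the field $K=\bC(t)$.

\begin{lemma}\label{lemmodels}
Let $S\subset\{1,\dots,\ell\}$ and $m_1,\dots,m_\ell\ge2$. Let $\Phi$ be obtained from
$$f+\sum_{i\le \ell,\ i\notin S}x_iv_i^{m_i}$$
by substituting $x_j=u_j^{m_j}$ for $j\in S$. Put $t_j=1/m_j$ for $j\in S$, $t_i=1-1/m_i$ for $i\notin S$, and $b=\sum_{i\notin S}1/m_i$. Then $\Phi$ has an isolated critical point, all elements of $\calG_t$ are regular, and for $h\in\calO$ the order of $h\,\vol$ in $H(\Phi)$ is $\ord(h\omega_t)+b$.
\end{lemma}
\begin{proof}
The group $\prod\mu_{m_i}$ acts on the variables $u$ and $v$, and it fixes $\Phi$. The invariant part of $J(\Phi)$ is generated by $x_j\partial_jf$ for $j\in S$, by $x_iv_i^{m_i}$ and $\partial_if+v_i^{m_i}$ for $i\notin S$, and by $\partial_{\ell+1}f,\dots,\partial_nf$. So the invariant part of the Jacobian ring of $\Phi$ is the quotient of $\calO$ by (\ref{eqregular}). In particular, the critical point is isolated.

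For $i\notin S$, put $\eta_i=dv_i+\frac{v_i}{m_i}\frac{dx_i}{x_i}$. Then $d(x_iv_i^{m_i})\wedge\eta_i=0$ and $d\eta_i=-\frac1{m_i}\frac{dx_i}{x_i}\wedge\eta_i$. It follows that
$$\xi\longmapsto\prod_{j\in S}u_j\prod_{i\notin S}x_i\cdot\xi\wedge\bigwedge_{i\notin S}\eta_i$$
sends logarithmic forms to regular forms and intertwines $D_t$ with $\theta d-d\Phi\wedge$. Up to a non-zero constant, it sends $h\omega_t$ to $h\,\vol$. By the first paragraph and Nakayama's lemma, it identifies $\calH_t$ with the isotypic part of $H(\Phi)$ containing $\vol$. Finally, in $H(\Phi)$ we have $x_iv_i^{m_i}h\,\vol=\frac\theta{m_i}h\,\vol$. So the operator $\nabla$ of $\Phi$ corresponds to $\nabla+b$.
\end{proof}

\begin{lemma}\label{lemconcave}
There are a non-zero polynomial $\Delta(t)$ and a function $A$ on $\bR^\ell$, which is the minimum of finitely many affine functions, such that $\omega_t$ is regular of order $A(t)$ for every real $t$ with $\Delta(t)\neq0$.
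\end{lemma}
\begin{proof}
Let $k$ be maximal such that $\omega,\nabla\omega,\dots,\nabla^{k-1}\omega$ are independent in $\calG_K=\calG\otimes K((\theta))$. Choose a non-zero $k\times k$ minor of their coordinates in a basis of $\calH$, and let $\Delta(t)$ be its lowest coefficient as a series in $\theta$. By Cramer's rule, the minimal operator $\nabla^k+\sum c_i\nabla^i$ of $\omega$ has coefficients in $\bC[t,\Delta^{-1}]((\theta))$. It specializes to the minimal operator of $\omega_t$ whenever $\Delta(t)\ne0$. By lemma \ref{lemmodels}, $\omega_t$ is regular for a Zariski dense set of $t$. So the $c_i$ have no pole in $\theta$. It remains to show that the roots $R\in\overline K$ of $s^k+\sum c_i(t,0)s^i$ are affine functions of $t$.

The same argument applies to every element of $\calH$, so $\calG_K$ has a regular singularity. Its exponents form a finite subset of $\overline K/\bZ$, which contains the class of $R$. Extend the translation $t\mapsto t+\epsilon_i$ to an automorphism $\tau_i$ of $\overline K$. By (\ref{eqshift}), $\tau_i$ permutes the exponents. Hence $\tau_i^m(R)-R\in\bZ$ for some $m\ge1$ and all $i$. Each derivative $\partial R/\partial t_j$ is then fixed by all the $\tau_i^m$. The coefficients of its minimal polynomial over $K$ are rational functions which are periodic in every variable, hence constant. So $\partial R/\partial t_j$ is constant.
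\end{proof}

\begin{lemma}\label{lemrestrict}
Put $\alpha=\al(f)$. Suppose that for each $i\le\ell$ we have $\al(f_{\{i\}})\ge\alpha-\frac12$, and $x_i\in I_{\gamma_i}(f)$ for some $0<\gamma_i\le\frac12$. Then
$$\al(f_{\{1,\dots,\ell\}})\le\alpha-\sum\gamma_i.$$
\end{lemma}
\begin{proof}
We apply lemma \ref{lemmodels} and let all the $m_i$ tend to infinity. By Zariski density, we can do so in such a way that $\Delta$ does not vanish at $t$ or at any $t\pm\epsilon_i$. We have $\al(\Phi)=A(t)+b$. The restriction of $\Phi$ to $\{u=v=0\}$ is $f_S$. So (M1) gives, in the limit,
\begin{equation}\label{eqlower}
A\Big(\one-\sum_{j\in S}\epsilon_j\Big)\ge\al(f_S).
\end{equation}
From now on we take $S=\emptyset$, so that $t\to\one$. By (M1) and (M2), $\alpha\le\al(\Phi)\le\alpha+b$. Thus $A(\one)=\alpha$.

In $H(\Phi)$ we have $v_j^{m_j}\vol=-\partial_jf\,\vol$. The isomorphism $x_j\colon\calG_t\to\calG_{t-\epsilon_j}$ sends $\partial_jf\,\omega_t$ to
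$$x_j\partial_jf\,\omega_{t-\epsilon_j}=\theta(t_j-1)\,\omega_{t-\epsilon_j}.$$
The order of $v_j^{m_j}\vol$ is therefore $A(t-\epsilon_j)+1+b$. By (\ref{eqlower}), its limit is at least $\al(f_{\{j\}})+1\ge\alpha+\frac12$.

Fix $i$ and a rational number $\beta$ with $\alpha<\beta<\alpha+\gamma_i$. By (M5), the ideal $\calI^\beta(\Phi)$ contains all the $v_j^{m_j}$ once the $m_j$ are large. Since $x_i\in\calI^\beta(f)$, repeated use of (M4) gives an element of $\calI^\beta(\Phi)$ which restricts to $x_i$ on $\{v=0\}$. After averaging over $\prod\mu_{m_j}$, this element has the form $x_i+\sum v_j^{m_j}\varphi_j$. Hence $x_i\in\calI^\beta(\Phi)$. By (\ref{eqshift}), this says that $A(t+\epsilon_i)+b\ge\beta$. Passing to the limit, first in the $m_j$ and then in $\beta$, we obtain
$$A(\one+\epsilon_i)\ge\alpha+\gamma_i.$$

Choose an affine function $R\ge A$ with $R(\one)=\alpha$. Its slope in the direction $\epsilon_i$ is at least $\gamma_i$. By (\ref{eqlower}), $\al(f_{\{1,\dots,\ell\}})\le A(0)\le R(0)\le\alpha-\sum\gamma_i$.
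\end{proof}

\subsection{Proof of Proposition \ref{propperturb}}
By polarization, $\psi=\sum_{i=1}^\ell h_i^{k_i}$ with $k_i\in\{2,6\}$ and $h_i\in I_{1/k_i}(f)$. Introduce new variables $y_i$ and put $\hat f=f+\sum y_i^{k_i}$. Then $\al(\hat f)=\al(f)+\sum1/k_i$. The exterior product of forms is compatible with $\nabla$, and $y\,dy$ has order at least $2/k$ in $H(y^k)$. So both $h_i$ and $y_i$ lie in $I_{1/k_i}(\hat f)$.

For $\lambda\in\bC^\ell$, take the functions $y_i-\lambda_ih_i$ as the first $\ell$ coordinates. Then
$$\hat f_S=f+\sum_{j\in S}(\lambda_jh_j)^{k_j}+\sum_{i\notin S}y_i^{k_i}.$$
For $\lambda$ in a Zariski neighborhood of $0$, all these functions have isolated critical points, and $\al(\hat f_{\{j\}})\ge\al(\hat f)-1/k_j$ by (M1). Lemma \ref{lemrestrict} gives $\al(f+\sum(\lambda_ih_i)^{k_i})\le\al(f)$ for such $\lambda$. By (M1), this inequality holds for all $\lambda$. \qed

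\section{The minimal exponent of a cubic with isolated singularities}\label{sectisolated}
The core of Theorem \ref{mainthm1} is the following statement.

\begin{theorem}\label{thmbound}
Let $f=q+c$, where $c$ is a cubic form in $n$ variables with an isolated critical point and $q$ is a quadratic form of rank $r\ge2$. Then $\al(f)\ge\frac{2n+1}6$.
\end{theorem}

Since $\varepsilon^{-3}f(\varepsilon x)=c+\varepsilon^{-1}q$, the function $f$ degenerates to $c$. So $f$ has an isolated critical point, and $\alpha:=\al(f)\ge\frac n3$. For the rest of this section we assume that
$$\alpha<\frac{2n+1}6,$$
and we derive a contradiction. Put $I=I_{1/2}(f)$. The first step shows that $I$ is large.

\begin{lemma}\label{lemlarge}
We have $I_{1/6}(f)=\fm$, and $\fm/I$ is spanned by the classes of linear forms.
\end{lemma}
\begin{proof}
Let $h$ be a form of degree $j\in\{1,2\}$ in $x_1,\dots,x_n$, and put $\beta=\frac{n+j}3$. The class $h\,\vol\in H(c)$ is killed by $\nabla-\beta$, so $h\in\calI^\beta(c)$. Consider $F=x_0q+c$ as a function on $\bC^{n+1}$. By (M4), the ideal $\calI^\beta(F)$ is homogeneous and contains an element $h+x_0h'$, with $h'$ a form of degree $j-1$. On $\{x_0\ne0\}$, the hypersurface $\{F=0\}$ is the product of $\{f=0\}$ with $\bC^*$. Hence
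$$h+h'(1,x_1,\dots,x_n)\in\calI^\beta(f).$$
As $\alpha<\beta\le\alpha+1$, this ideal is proper, so $h'(1,0,\dots,0)=0$.

For $j=1$ we have $\beta>\alpha+\frac16$, and we get the first claim. For $j=2$ we have $\beta>\alpha+\frac12$, so every quadratic form is congruent modulo $I$ to a linear form. By induction on the degree, the same is true for all forms of positive degree. Since $I$ contains a power of $\fm$, the second claim follows.
\end{proof}

\subsection{Reduction to a singularity of multiplicity at least three}
Let $s=\dim(I+\fm^2)/\fm^2$. As $J(f)\subset I$, we have $s\ge r$. Choose $h_1,\dots,h_s\in I$ with independent linear parts, and let $\Sigma$ be their common zero locus. This is a smooth germ, whose tangent space $N'$ is contained in the kernel $N$ of $q$. Choose linear forms $z_1,\dots,z_{n-s}$ which restrict to a basis of $(N')^*$, and use them as coordinates on $\Sigma$. Let $\fn$ be the maximal ideal of $\calO_\Sigma$, and put
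$$g=f|_\Sigma,\qquad I'=I\cdot\calO_\Sigma.$$
Since $N'\subset N$, we have $q|_\Sigma\in\fn^4$. Thus $g\equiv c|_{N'}$ modulo $\fn^4$. Moreover $I'\subset\fn^2$, and $\fn/I'=\fm/I$ has dimension at most $n$ by lemma \ref{lemlarge}. Hence
\begin{equation}\label{eqcolength}
\dim\fn^2/I'\le s.
\end{equation}

\begin{lemma}\label{lemupper}
For every $\psi\in(I')^2+\fn^6$, we have $\al(g+\psi)\le\alpha-\frac s2$.
\end{lemma}
\begin{proof}
Use $(h,z)$ as local coordinates on $\bC^n$, and view $\psi$ as a function of $z$. Then $\psi\in I^2+\fm^6$. By proposition \ref{propperturb} and lemma \ref{lemlarge}, the function $f+\varepsilon^{-2}\sum h_i^2+\psi$ has minimal exponent at most $\alpha$. Replace $h$ by $\varepsilon h$ and let $\varepsilon\to0$. The limit is $\sum h_i^2+g+\psi$, and we conclude by (M1) and (M2).
\end{proof}

Take $\psi=\varepsilon^{-6}\sum z_i^6$, replace $z$ by $\varepsilon z$, and let $\varepsilon\to0$. This gives $\alpha\ge\frac s2+\frac{n-s}6=\frac{n+2s}6$, so that $n\ge2s$.

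The critical locus of $c|_{N'}$ has dimension at most $s$, because the remaining $s$ partial derivatives of $c$ cut it down to the origin. By Bertini's theorem, $c$ has an isolated critical point on a general subspace $L\subset N'$ of codimension $s$ (possibly $L=0$). We fix such an $L$, and let $U\subset(N')^*$ be the $s$-dimensional space of linear forms vanishing on it.

\begin{lemma}\label{lemlower}
If $P\in\Sym^2U$ has rank at least $2$, then there are $\lambda\in\bC$ and $\psi\in\fn^6$ such that
$$\al(g+\lambda P^2+\psi)\ge\frac{2n+1}6-\frac s2.$$
For $s=2$, one can take $\psi=0$.
\end{lemma}
\begin{proof}
Choose linear coordinates $(z_1,\dots,z_s,w)$ on $N'$ such that $z_1,\dots,z_s$ span $U$ and $P(z_1,z_2,0,\dots,0)=z_1z_2$. In the function
$$g+\varepsilon^{-4}P^2+\varepsilon^{-12}(z_3^6+\dots+z_s^6),$$
multiply $z_1,z_2$ by $\varepsilon$ and $z_3,\dots,z_s$ by $\varepsilon^2$. The limit as $\varepsilon\to0$ is
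$$g(0,w)+z_1^2z_2^2+z_3^6+\dots+z_s^6.$$
The initial form of $g(0,w)$ is $c|_L$. So the minimal exponent of the limit is at least
$$\frac{n-2s}3+\frac12+\frac{s-2}6=\frac{2n+1}6-\frac s2.$$
By (M1), the same bound holds for general $\varepsilon$.
\end{proof}

\subsection{The case $s\ge3$}
By (\ref{eqcolength}), the space $I'\cap\Sym^2U$ has dimension at least $\binom{s+1}2-s\ge3$. It therefore contains a form $P$ of rank at least $2$. For this $P$, lemmas \ref{lemupper} and \ref{lemlower} contradict our assumption on $\alpha$.

\subsection{The case $s=2$}
Here the count may produce only a form of rank $1$, and we need the quartic term of $g$. We have $r=2$ and $N'=N$. Choose linear coordinates $(y_1,y_2,z)$ such that
$$q=y_1y_2,\qquad c\equiv c|_N+y_1Q_1(z)+y_2Q_2(z)\mod(y_1,y_2)^2,$$
and take $h_i=\partial f/\partial y_i$. On $\Sigma$ we have $y_1\equiv-Q_2$ and $y_2\equiv-Q_1$ modulo $\fn^3$. Hence
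\begin{equation}\label{eqquartic}
g\equiv c|_N-Q_1Q_2\mod\fn^5.
\end{equation}
Let $W\subset\Sym^2N^*$ be the space of quadratic parts of the elements of $I'$. By lemma \ref{lemlarge}, $\fn^2/I'$ is spanned by $y_1|_\Sigma$ and $y_2|_\Sigma$. Thus
\begin{equation}\label{eqspan}
\Sym^2N^*=W+\bC Q_1+\bC Q_2.
\end{equation}
So each space $W_i=W+\bC Q_i$ has codimension at most $1$. It has at most one base point in $\bP(N)$, and if it has one, it consists of all the quadrics through that point. Since $\dim U=2$, there is a form $P\in\Sym^2U$ of rank $2$ which vanishes at the (at most two) base points of $W_1$ and $W_2$. We fix such a $P$. By construction,
\begin{equation}\label{eqP}
P\in W_i\quad\textrm{whenever $W_i$ has a base point.}
\end{equation}

The next lemma contradicts lemma \ref{lemlower}, and so completes the proof of Theorem \ref{thmbound}. The argument is in the spirit of Teissier's valuative criteria for equisingularity \cite{teissier}.

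\begin{lemma}
For every $\lambda\in\bC$, we have $\al(g+\lambda P^2)\le\alpha-1$.
\end{lemma}
\begin{proof}
Let $\psi_1,\dots,\psi_m$ generate the ideal $(I')^2+\fn^6$, and put
$$g_{\sigma,\lambda}=g+\sum_j\sigma_j\psi_j+\lambda P^2,\qquad(\sigma,\lambda)\in\bC^m\times\bC.$$
By the splitting lemma, $g$ has an isolated critical point. Choose a general $\sigma^0$, so that the Milnor number of $g_{\sigma,0}$ is finite and constant for $\sigma$ near $\sigma^0$. We claim that the Milnor number of $g_{\sigma,\lambda}$ is constant near $(\sigma^0,0)$. Granting this, lemma \ref{lemupper} and (M3) give $\al(g_{\sigma,\lambda})\le\alpha-1$ near $(\sigma^0,0)$. By (M1), this inequality then holds for all $(\sigma,\lambda)$, which proves the lemma.

Suppose that the claim is false. The relative critical locus $\{\partial_zg_{\sigma,\lambda}=0\}$ is finite and flat over the parameter space near $(0,\sigma^0,0)$. It has a component through this point other than $\{z=0\}$, while over $\lambda=0$ it is supported on $\{z=0\}$. Normalize this component, and go to a general point of a divisor lying over $\lambda=0$. There we have local analytic coordinates $(\sigma,\tau)$ with
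$$\lambda=\tau^k,\qquad z=z(\sigma,\tau)\not\equiv0,\qquad z(\sigma,0)=0.$$
Let $\nu$ be the order of vanishing along $\tau=0$, scaled so that $\nu(\fn)=1$. For a set of functions, $\nu$ denotes the minimum over its elements. Put $e=\nu(P)\ge2$.

The critical value $\Psi=g_{\sigma,\lambda}(z(\sigma,\tau))$ vanishes for $\tau=0$, and
$$\frac{\partial\Psi}{\partial\sigma_j}=\psi_j(z),\qquad\frac{\partial\Psi}{\partial\tau}=k\tau^{k-1}P(z)^2.$$
The $\psi_j(z)$ are not all zero. So $\Psi\ne0$, $e$ is finite, and
$$\nu(\psi_j)\ge\nu(\Psi)=\nu(\lambda P^2)>2e\quad\textrm{for all }j.$$
This means that $\nu(\fn^6)>2e$ and $\nu(I')>e$. Hence $e<3$, and then $\nu(W)>e$.

Let $E=\sum z_i\partial/\partial z_i$. On the critical locus, $(E-3)g_{\sigma,\lambda}=-3\Psi$. By (\ref{eqquartic}), the left side is the sum of $-Q_1Q_2$, of $\lambda P^2$, of a combination of products of two elements of $W$, and of terms in $\fn^5$. Therefore
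\begin{equation}\label{eqproduct}
\nu(Q_1Q_2)>2e\qquad\textrm{or}\qquad\nu(Q_1Q_2)\ge5.
\end{equation}
Some quadratic form has $\nu=2$, while $\nu(W)>2$. By (\ref{eqspan}) we may assume, after exchanging the indices, that $\nu(Q_2)=2$. Then (\ref{eqproduct}) gives $\nu(Q_1)>2e-2\ge e$ or $\nu(Q_1)\ge3>e$. In both cases $\nu(W_1)>e\ge2$. So all the quadrics of $W_1$ vanish at the tangent direction of the arc $\tau\mapsto z(\sigma,\tau)$, for general $\sigma$. By (\ref{eqP}), $P\in W_1$. Thus $\nu(P)>e$, a contradiction.
\end{proof}

\section{The extremal cubics}\label{sectexamples}
The first three examples below are built from the determinantal cubic fourfold, which is the point $\omega$ of \cite{laza}. Put
$$M=\begin{pmatrix}x_0&z_1&z_2\\ z_1&y_1&y_3\\ z_2&y_3&y_2\end{pmatrix},$$
and consider the following forms, where $\varepsilon\ne0$ is small:
\begin{align*}
F_1&=\det M+y_1^3+y_2^3&&\textrm{on }\bP^5,\\
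F_2&=F_1+x_0y_4^2+y_4^3&&\textrm{on }\bP^6,\\
F_3&=F_2+y_4z_3^2&&\textrm{on }\bP^7,\\
F_4&=x_0(y_1y_3+y_2y_4+\varepsilon y_3y_4)-y_3z_1^2-y_4z_2^2+\textstyle\sum_{i=1}^4y_i^3&&\textrm{on }\bP^6,\\
F_5&=\textstyle\sum_{i=1}^3(x_0y_i^2+y_iz_i^2+y_i^3)&&\textrm{on }\bP^6.
\end{align*}
For larger $n$, we add the sum $\sum w_j^3$ of the cubes of the remaining variables. Let $Y_i\subset\bP^n$ be the resulting cubic. Each added cube leaves the singular set and the ranks unchanged, and increases the minimal exponent by $\frac13$.

\begin{lemma}\label{lemsing}
The only singular point of $Y_i$ is $p=(1:0:\dots:0)$. It has rank $3$ for $i=1,5$ and rank $4$ for $i=2,3,4$. The germs $(Y_2,p)$ and $(Y_4,p)$ are isomorphic, and
$$\al(Y_1)=\frac{2n+1}6,\qquad\al(Y_2)=\al(Y_4)=\frac{n+1}3,\qquad\al(Y_3)=\frac{4n+3}{12}.$$
\end{lemma}
\begin{proof}
The ranks are clear, and we may omit the variables $w_j$. We start with the germs at $p$. For $x_0=1$, put $b_1=y_1-z_1^2$, $b_2=y_2-z_2^2$ and $b_3=y_3-z_1z_2$. Then
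\begin{align*}
F_1&=b_1b_2-b_3^2+(z_1^2+b_1)^3+(z_2^2+b_2)^3,\\
F_4&=b_1y_3+b_2y_4+\varepsilon y_3y_4+(z_1^2+b_1)^3+(z_2^2+b_2)^3+y_3^3+y_4^3.
\end{align*}
After splitting off the quadratic part, we are left with
$$z_1^6+z_2^6+\kappa z_1^4z_2^4+(\textrm{terms of order}\ge10),$$
where $\kappa=-9$ for $F_1$ and $F_2$, and $\kappa=9\varepsilon$ for $F_4$. This germ has Milnor number $25$ and minimal exponent $\frac13$, and it is $8$-determined. Any $\kappa\ne0$ is brought to $1$ by rescaling the variables and the equation. So $(Y_2,p)\cong(Y_4,p)$. The germ of $F_3$ is the sum of the germ of $F_1$ and of the $A_3$ singularity $y_4^2+y_4z_3^2+y_4^3$. The minimal exponents of $F_1,\dots,F_4$ at $p$ are thus $\frac{11}6$, $\frac73$, $\frac{31}{12}$ and $\frac73$.

At a singular point of $F_3$, we have $z_3=0$, $y_4(2x_0+3y_4)=0$, and
$$\mathrm{adj}(M)=-\mathrm{diag}(y_4^2,3y_1^2,3y_2^2).$$
If $y_4=0$, then $\det M=0$, and $M\cdot\mathrm{adj}(M)=0$ gives $y_1=y_2=0$. So $M$ has rank $1$, and the point is $p$. If $y_4\ne0$, then $x_0=-\frac32y_4$ and $\det M=-x_0y_4^2\ne0$. So $M$ is diagonal, and the equations give $x_0^2=9y_1y_2=-9y_4^2$, which is absurd. This computation also covers $F_1$ and $F_2$.

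Next consider $F_4$ with $\varepsilon=0$, and $F_5$. Their sections by $\{x_0=0\}$ are smooth. For $x_0=1$, they are sums of copies of $y_3(y_1-z_1^2)+y_1^3+y_3^3$ and of $y_1^2+y_1z_1^2+y_1^3$ respectively. At the critical points other than the origin, these two functions take the values $\frac1{27}$ and $\frac4{27}$ respectively. So $p$ is the only singular point. For $F_4$, this remains true for small $\varepsilon$, because the Milnor number at $p$ does not change.
\end{proof}

\begin{lemma}\label{lemstab}
The cubic $Y_1$ is semistable, $Y_2$ and $Y_3$ are stable, $Y_4$ is strictly semistable, and $Y_5$ is unstable.
\end{lemma}
\begin{proof}
Give $x_0$, $z_i$, $y_i$, $w_j$ the weights $-4,-1,2,0$. This one-parameter subgroup of $\mathrm{SL}(n+1)$ degenerates the equation of $Y_1$ to $\det M+\sum w_j^3$, so it suffices to show that this form is semistable. By Kempf--Ness \cite{kn}, a form has a closed orbit if its partial derivatives are orthogonal and of equal length for the unitarily invariant inner product. The form $\det M$ is fixed by $\mathrm{SU}(3)$, which acts irreducibly on symmetric matrices. By Schur's lemma, $\det M$ satisfies the condition in orthonormal coordinates. So does $\det M+\sum w_j^3$, after rescaling the $w_j$.

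Suppose that $Y_2$ or $Y_3$ is not stable, and let $Z$ be as in proposition \ref{proprank}. The null space has coordinates $z_i$ and $w_j$, and $c|_N=\sum w_j^3$. By i), the $w_j$ vanish on $Z$. Along $Z$ we then have
$$dc=-z_2^2\,dy_1-z_1^2\,dy_2+2z_1z_2\,dy_3+z_3^2\,dy_4,$$
where the last term is absent for $Y_2$. By ii), $Z$ is neither the $(z_1,z_2)$-plane nor the $(z_1,z_2,z_3)$-space. This settles the case of $Y_2$, and shows that $\dim Z=2$ for $Y_3$. The value of the dual of $q=y_1y_2-y_3^2+y_4^2$ on $dc$ is a non-zero multiple of $z_3^4$. So by iii), $Z$ is the $(z_1,z_2)$-plane, a contradiction.

For $Y_4$, give $x_0$ the weight $-2$, give $z_1,z_2$ the weight $-1$, give $y_3,y_4$ the weight $2$, and give the other variables the weight $0$. This shows that $Y_4$ is not stable. It is semistable by proposition \ref{proprank}. For $Y_5$, the weights $-4,-1,2,0$ on $x_0$, $z_i$, $y_i$, $w_j$ have sum $-1$, and all monomials have non-negative weight.
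\end{proof}

\section{Proof of the main results}\label{sectconclusion}
\subsection{Proof of Theorem \ref{mainthm1}}
Let $p\in Y$ be a point with minimal exponent less than $\frac{2n+1}6$. Choose coordinates as in (\ref{eqcubic}), with $\{x_0=0\}$ a general hyperplane. Since $Y$ has isolated singularities, this hyperplane section is smooth, so $c$ has an isolated critical point. By theorem \ref{thmbound}, $p$ has rank at most $1$. By lemma \ref{lowrank}, $Y$ is unstable. By lemmas \ref{lemsing} and \ref{lemstab}, the semistable cubic $Y_1$ attains the bound for each $n\ge5$. \qed

\subsection{Proof of Theorem \ref{mainthm2}}
For $n\le5$, stability is determined by the singularities according to (\ref{eqlow}). By lemmas \ref{lemsing} and \ref{lemstab}, the cubics $Y_2$ and $Y_4$ prove i), and $Y_3$ proves ii). \qed

\subsection{Proof of Theorem \ref{mainthm3}}
The criterion is the first part of proposition \ref{proprank}. The cubics $Y_4$ and $Y_5$ show that the two bounds are optimal. \qed

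\section{Further remarks}\label{sectcomments}
\subsection{Non-isolated singularities}
Theorem \ref{thmbound} also gives a bound for arbitrary semistable cubics. We do not claim that it is optimal when the singularities are not isolated.

\begin{corollary}
If $Y\subset\bP^n$ is a semistable cubic with $\dim\Sing(Y)=\delta\ge0$, then $\al(Y)\ge\frac{2(n-\delta)+1}6$.
\end{corollary}
\begin{proof}
By lemma \ref{lowrank}, every singular point $p$ has rank at least $2$. In particular $n-\delta\ge2$. A general linear section of codimension $\delta$ through $p$ has isolated singularities, and $p$ has rank at least $2$ on it. Now apply theorem \ref{thmbound} and (M1).
\end{proof}

\subsection{Relation to plane sextics}
Laza \cite[\S8.2]{laza} relates the cubic fourfolds near $\omega$ to plane sextics, by restriction to the Veronese surface. The sextic attached to $F_1$ consists of six concurrent lines. The weights that compute the minimal exponent of $F_1$ at $p$ are defined in the coordinates $(z,b)$, which are not linear. This explains how a semistable cubic can have minimal exponent less than $\frac{n+1}3$. The even P{\l}oski curves play the same role in Cheltsov's theorem \cite{cheltsov}.

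\subsection{The threshold for stable cubics}
Theorem \ref{mainthm1} gives the exact threshold for semistability. We have not determined the least minimal exponent of a {\it stable} cubic with isolated singularities for $n\ge6$. For $n\ge7$, Theorems \ref{mainthm1} and \ref{mainthm2} place it in the interval $[\frac{4n+2}{12},\frac{4n+3}{12}]$.

\begin{thebibliography}{99}
\bibitem{allcock} D. Allcock, \emph{The moduli space of cubic threefolds}, J. Algebraic Geom. \textbf{12} (2003), 201--223.
\bibitem{cheltsov} I. Cheltsov, \emph{Worst singularities of plane curves of given degree}, arXiv:1409.6186.
\bibitem{dm} B. Dirks and M. Musta\c{t}\u{a}, \emph{Minimal exponents of hyperplane sections: a conjecture of Teissier}, arXiv:2008.10345.
\bibitem{he} X. He, \emph{Several sufficient conditions for projective hypersurfaces to be GIT (semi)stable}, arXiv:2510.03695.
\bibitem{jksy} S.-J. Jung, I.-K. Kim, M. Saito, and Y. Yoon, \emph{Hodge ideals and spectrum of isolated hypersurface singularities}, arXiv:1904.02453.
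\bibitem{kn} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math., vol. 732, Springer, 1979, pp. 233--243.
\bibitem{laza} R. Laza, \emph{The moduli space of cubic fourfolds}, J. Algebraic Geom. \textbf{18} (2009), 511--545; arXiv:0704.3256.
\bibitem{mordant} T. Mordant, \emph{A note on the semistability of singular projective hypersurfaces}, arXiv:2312.09774.
\bibitem{GIT} D. Mumford, J. Fogarty, and F. Kirwan, \emph{Geometric invariant theory}, third ed., Springer, 1994.
\bibitem{mpb} M. Musta\c{t}\u{a} and M. Popa, \emph{Hodge ideals for $\mathbb{Q}$-divisors: birational approach}, arXiv:1807.01932.
\bibitem{mpv} M. Musta\c{t}\u{a} and M. Popa, \emph{Hodge ideals for $\mathbb{Q}$-divisors, $V$-filtration, and minimal exponent}, arXiv:1807.01935.
\bibitem{park} S. G. Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.
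\bibitem{sabbah} C. Sabbah, \emph{Proximit\'e \'evanescente. I}, Compositio Math. \textbf{62} (1987), 283--328.
\bibitem{saito} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.
\bibitem{ss} J. Scherk and J. H. M. Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985), 641--665.
\bibitem{shibata} Y. Shibata, \emph{Boundary of the moduli space of stable cubic fivefolds}, arXiv:1401.4525.
\bibitem{teissier} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.
\bibitem{varchenko} A. N. Varchenko, \emph{The complex singularity index does not change along the stratum $\mu=\mathrm{const}$}, Funktsional. Anal. i Prilozhen. \textbf{16} (1982), no. 1, 1--12.
\bibitem{yokoyama} M. Yokoyama, \emph{Stability of cubic $3$-folds}, Tokyo J. Math. \textbf{25} (2002), 85--105.
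\end{thebibliography}
\end{document}
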